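\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[letterpaper,textwidth=6.05in,textheight=8.8in,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}

\title[Virtual Hodge numbers of Chow varieties]{Virtual Hodge numbers and point counts of Chow varieties}
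\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C_{p,d}(\PP^n)$ be the Chow variety of effective $p$-cycles of degree $d$, with $1\le p\le n-2$.
We prove that it has a nonzero virtual Hodge number of odd weight for every sufficiently large $d$.
This disproves Hu's virtual Hodge conjecture for each such pair $(p,n)$, and shows that the number of points over a prime field is not polynomial on residue classes.
The obstruction comes from cusp forms of level one, which enter through cones over plane cubics.
For irreducible curves of large degree, the leading nonpolynomial term of the count is given by Ramanujan's function $\tau$.
We also show that the even virtual Betti numbers admit no polynomial bound in $d$ and take negative values for infinitely many $d$.
\end{abstract}
\maketitle

\section{Introduction}
For $0\le p\le n$ and $d\ge1$, the effective $p$-cycles of degree $d$ in $\PP^n$ are the points of a projective variety $C_{p,d}(\PP^n)$, the Chow variety. When $p$ is $0$, $n-1$ or $n$, it is a symmetric product of $\PP^n$, a projective space or a point, and its number of points over $\FF_q$ is a polynomial in $q$. For the other values of $p$, even its irreducible components are not classified.

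Lawson and Yau computed its Euler characteristic \cite{LY}. Hu refined their formula by showing that the virtual Hodge numbers $\tilde h^{r,s}$ sum to zero along each line $r-s=i\ne0$ \cite[Thm.~1.6]{Hu13}. His virtual Hodge conjecture \cite[Conj.~4.1]{Hu21} predicts that they vanish individually for $r\neq s$. The calculation in \cite[Ex.~4.2]{Hu21} supports this in degree two.

We prove that the conjecture fails for every pair $(p,n)$ with $1\le p\le n-2$, in all large degrees. By a theorem of Katz \cite{Katz}, these Chow varieties do not have polynomial point count. The proof isolates the subvarieties that lie on a cone over a smooth plane cubic. Removing the reducible divisors on such a cone produces high powers of the Frobenius trace of the cubic, and hence cusp forms. The other subvarieties cannot cancel these terms: they either contribute Hodge types with $|r-s|$ bounded, or move in families of too small a dimension.

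The closest earlier result is due to Chen and Hu. For $d\ge13$ they found a nonzero Hodge component of type $(4d,4d-37)$ in the ordinary cohomology of $C_{1,d}(\PP^3)$ \cite[Thm.~1.2]{CH}. They point out that this does not refute the virtual conjecture. Indeed, their class comes from one irreducible component, while a virtual Hodge number is an alternating sum to which every stratum contributes. Over finite fields, Cesaratto, von zur Gathen and Matera estimated the number of reducible space curves \cite{CGM}. The analogous polynomiality question for $\mathcal M_g$ was settled, by different methods, by Canning, Larson, Payne and Willwacher \cite{CLPW}.

Our dimension estimate follows the normal sheaf method of Eisenbud and Harris \cite{EH}; see Lehmann \cite{Lehmann} for the dimension of the Chow variety when $p>1$. We combine it with Castelnuovo theory \cite{Harris} and the focal approach to lifting of Chiantini and Ciliberto \cite{CC}. Counting irreducible divisors by unique factorization is classical, as in Carlitz \cite{Carlitz}.

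The results are formulated in Section~\ref{sec:main}, and Section~\ref{sec:prelim} collects the counting tools. Sections~\ref{sec:dim}--\ref{sec:curves} concern irreducible subvarieties. In Section~\ref{sec:growth} we pass to the full Chow variety and study the growth of its invariants. Section~\ref{sec:examples} contains examples.

\subsection*{Declaration concerning AI assistance}
This paper, including its proofs, was written by an AI system.

\section{Main results}\label{sec:main}
Varieties are reduced, possibly reducible, and defined over $\QQ$ unless another field is indicated. Fix $1\le p\le n-2$. Constants, and the meaning of ``large $d$'', may depend on $p$ and $n$. Write
\[
 C_d=C_{p,d}(\PP^n),
\]
with $C_0$ a point, and let $I_d\subset C_d$ be the open set of geometrically integral subvarieties.

For a variety $X$, let $E(X)\in\ZZ[u,v]$ be the Hodge--Deligne polynomial
\[
 E(X)=\sum_{i,r,s}(-1)^i\dim\operatorname{Gr}_F^r\operatorname{Gr}^W_{r+s}H^i_c(X(\mathbb C);\mathbb C)\,u^rv^s .
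\]
The virtual Hodge number $\tilde h^{r,s}(X)$ is the coefficient of $u^rv^s$. The virtual Betti number is $\tilde b_j(X)=(-1)^j\sum_{r+s=j}\tilde h^{r,s}(X)$. The letter $\ell$ denotes a prime.

\begin{theorem}\label{thm:main}
There is an odd integer $r>0$ such that, for every large $d$,
\[
 \tilde h^{s+r,s}(C_d)\ne0\quad\text{for some }s.
\]
For such $d$ and any $M\ge1$, no polynomial in $\ell$ agrees with $\#C_d(\FF_\ell)$ at all large primes $\ell\equiv1\pmod M$.
\end{theorem}

On the irreducible locus we can locate and evaluate some of these numbers. Define integers $w_j$ and $m_{k,d}$ by
\begin{equation}\label{eq:w}
 \sum_{j\ge0}w_jz^j=\frac{z}{(1-z)^2(1-z^3)^p},\qquad
 m_{k,d}=w_{d-k+3}+(p+3)(n-p-2)+3p+7.
\end{equation}
Let $s_k$ be the dimension of the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\ZZ)$.

\begin{theorem}\label{thm:cusp}
For every sufficiently large even $k$, and every $d$ large in terms of $k$,
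\[
 \tilde h^{m+k-1,m}(I_d)=s_k,\qquad m=m_{k,d}.
\]
Moreover, there is no finite list of varieties $V_1,\dots,V_e$ such that each $\#C_d(\FF_\ell)$ agrees, for large $\ell$, with a polynomial over $\QQ$ in $\ell$ and the numbers $\#V_i(\FF_{\ell^j})$.
\end{theorem}

Recall that $\sum_{j\ge1}\tau(j)z^j=z\prod_{i\ge1}(1-z^i)^{24}$, and that $|\tau(\ell)|\le2\ell^{11/2}$.

\begin{theorem}\label{thm:curves}
Let $p=1$ and $n\ge3$, let $d$ be large, and put $m=\lfloor(d-7)(d-8)/6\rfloor+4n-2$. There is a polynomial $Q_d$ such that
\[
 \#I_d(\FF_\ell)=Q_d(\ell)+\tau(\ell)\,\ell^{m}+O_d\bigl(\ell^{m+9/2}\bigr)\qquad(\ell\longrightarrow\infty).
\]
The last nonzero odd virtual Betti number of $I_d$ is $\tilde b_{2m+11}(I_d)=-2$. For every large $d$, some odd virtual Betti number of $C_d$ is nonzero.
\end{theorem}

Our last result, again for all $1\le p\le n-2$, concerns the diagonal and even parts.

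\begin{theorem}\label{thm:growth}
Neither $\sum_s|\tilde h^{s,s}(C_d)|$ nor $\sum_s|\tilde b_{2s}(C_d)|$ is bounded by a polynomial in $d$. For infinitely many $d$ some $\tilde h^{s,s}(C_d)$ is negative, and for infinitely many $d$ some $\tilde b_{2s}(C_d)$ is negative.
\end{theorem}

\section{Arithmetic and combinatorial preliminaries}\label{sec:prelim}

A model of $X$ over some $\ZZ[1/N]$ defines a counting function $\#X:q\mapsto\#X(\FF_q)$. We identify functions that agree outside finitely many characteristics, and we extend $\#$ and $E$ additively to constructible sets. The points of $C_d(\FF_q)$ are the Frobenius invariant cycles. For fixed $d$, all our constructions are of finite type over $\QQ$, so they extend to all but finitely many characteristics. The excluded primes may depend on $d$.

Katz's theorem \cite{Katz} states that two complex varieties have the same polynomial $E$ if they have models, over a finitely generated subring of $\mathbb C$, with equally many points over every finite field to which that ring maps. Thus $E$ is a well-defined $\QQ$-algebra homomorphism on the span of the counting functions. It sends $q$ to $uv$, and we also write $q$ for $uv$. We give $u,v$ degree $1/2$, so that $\deg q=1$. The numbers $\tilde h^{r,s}(X)$ vanish unless $0\le r,s\le\dim X$. Put
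\[
 [r]_q=1+q+\dots+q^{r-1},\qquad [0]_q=0 .
\]

Decomposition of cycles into components, together with the formula for symmetric products \cite{Cheah}, gives
\begin{equation}\label{eq:exp}
 \sum_{d\ge0}E(C_d)T^d=\Exp\Bigl(\sum_{j\ge1}E(I_j)T^j\Bigr),
\end{equation}
where $\Exp(\sum g_{j,r,s}u^rv^sT^j)=\prod(1-u^rv^sT^j)^{-g_{j,r,s}}$.

We also need the inverse relation over a finite field. Fix a projective variety over $\FF_q$. Let $D_j(m)$ be the number of its effective $p$-cycles of degree $j$ defined over $\FF_{q^m}$, and $P_j(m)$ the number of geometrically integral ones. Then $\sum_jD_j(1)T^j=\exp\sum_{j,m}P_j(m)T^{jm}/m$, and M\"obius inversion yields
\begin{equation}\label{eq:log}
 P_d(1)=\sum_{m\mid d}\frac{\mu(m)}m\sum_{r\ge1}\frac{(-1)^{r-1}}r
 \sum_{\substack{j_1+\dots+j_r=d/m\\ j_i\ge1}}D_{j_1}(m)\cdots D_{j_r}(m).
\end{equation}
To a term of this sum we attach the partition of $d$ in which each $j_i$ is repeated $m$ times. The same inversion applies to a grading by bidegree.

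For an elliptic curve $A$ over $\FF_q$, put $a(A)=q+1-\#A(\FF_q)$. Define
\[
 \sum_{\kappa\ge0}U_\kappa(a,q)z^\kappa=\frac1{1-az+qz^2},\qquad
 e_\kappa(q)=\sum_{A/\FF_q}\frac{U_\kappa(a(A),q)}{\#\Aut A}.
\]
The polynomial $U_\kappa$ is monic of degree $\kappa$ in $a$. Each $e_\kappa$ is a $\ZZ[q]$-combination of the counting functions of the coarse fiber powers of the universal elliptic curve. The Eichler--Shimura theorem, in its \'etale and Hodge forms \cite{Deligne,Scholl}, gives $e_0=q$, $e_\kappa=0$ for odd $\kappa$, and
\begin{equation}\label{eq:ES}
 e_{k-2}(q)=-1-\sum_f\operatorname{tr}\rho_f(\mathrm{Frob}_q),\qquad
 E(e_{k-2})=-1-s_k(u^{k-1}+v^{k-1})
\end{equation}
for even $k\ge4$. Here $f$ runs through the normalized cuspidal eigenforms of level one and weight $k$. The representation $\rho_f$ is two dimensional and pure of weight $k-1$. We take \'etale cohomology with coefficients in $\overline{\QQ}_2$.

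The next estimate will control the error terms in \eqref{eq:exp} and \eqref{eq:log}.

\begin{lemma}\label{lem:partition}
Suppose $\omega_j=\gamma j^{p+1}+\gamma'j^p+O(j^{p-1})$ for $j\ge1$, with $\gamma>0$. There are $\eta,M>0$ such that, if $b\ge0$ and $d\ge M(b+1)^2$, every partition $d=j_1+\dots+j_r$ with all $j_i<d-b$ satisfies
\[
 \omega_{j_1}+\dots+\omega_{j_r}\le\omega_{d-b}-\eta d^p .
\]
\end{lemma}
\begin{proof}
Choose $K,\eta>0$ so that $\omega_j\le Kj^{p+1}$ for all $j$, and $\omega_j-\omega_{j-1}\ge2\eta d^p$ for $j\ge d/2$ and large $d$. Fix $0<\varepsilon<1/2$ with $K\varepsilon^p\le\eta/2$. Let $d-e$ be the largest part, so that $e>b$.

If $e\le\varepsilon d$, the sum is at most
\[
 \omega_{d-e}+Ke^{p+1}\le\omega_{d-b}-2\eta(e-b)d^p+Ke^{p+1}.
\]
It suffices to have $Ke^{p+1}\le\eta(e-b)d^p$. For $e\ge2b$ this follows from the choice of $\varepsilon$. For $e<2b$ it follows from $d^p\ge M^p(b+1)^{p+1}$ when $M$ is large.

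If $e>\varepsilon d$, the sum is at most $(1-\varepsilon)^p\gamma d^{p+1}+O(d^p)$, whereas $\omega_{d-b}=\gamma d^{p+1}+O(d^{p+1/2})$.
\end{proof}

\section{Hilbert functions and dimension estimates}\label{sec:dim}
In this section we work over $\mathbb C$ and put $c=n-p\ge2$. For $X\in I_d$, let $h_X$ be the Hilbert function of the $d$ points cut on $X$ by a general linear space of dimension $c$. We set $h_X(i)=0$ for $i<0$. These points are in uniform position, so \cite[Ch.~III]{Harris}
\begin{equation}\label{eq:subadd}
 h_X(i+j)\ge\min\{d,\ h_X(i)+h_X(j)-1\}\qquad(i,j\ge0).
\end{equation}

\begin{proposition}\label{prop:dim}
Fix $\sigma>0$. If all members of a constructible set $W\subset I_d$ satisfy $h_X(i)\ge\min\{d,\sigma(i-3)\}$ for every $i$, then
\[
 \dim W\le\frac{d^{p+1}}{\sigma^p(p+1)!}+O_\sigma(d^p).
\]
\end{proposition}
\begin{proof}
We may assume that $W$ is smooth and irreducible, and that its family is flat and has a simultaneous resolution. Let $f:\widetilde X\to\PP^n$ resolve a general member. Put $L=f^*\cO(1)$, and let $\cN$ be the quotient of $\operatorname{coker}(df)$ by its torsion. The map from $W$ to the Hilbert scheme is injective, hence generically an immersion. A section of the normal sheaf of an integral subscheme is determined by its restriction to a dense open set. The characteristic map is therefore injective, and $\dim W\le h^0(\widetilde X,\cN)$.

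Cut $\widetilde X$ by $p-1$ general hyperplanes to obtain a smooth connected curve $C$. At every step the restriction of $\cN$ is torsion free, because a general member of a base point free system avoids the associated points of the relevant Ext sheaves \cite[Lem.~1.1.13]{HL}. Sufficiently negative twists by $L$ have no sections. The restriction sequences thus give
\begin{equation}\label{eq:restrict}
 h^0(\widetilde X,\cN)\le\sum_{j_1,\dots,j_{p-1}\ge0}h^0\bigl(C,\cN|_C\otimes L^{-j_1-\dots-j_{p-1}}\bigr).
\end{equation}
For $p=1$ the sum has the single term $h^0(C,\cN)$.

The bundle $\cN|_C$ is the normal sheaf of $C\to\PP^{c+1}$ modulo torsion. It has rank $c$, and $\cN|_C\otimes L^{-1}$ is globally generated. Choosing $c-1$ general sections and taking determinants, we obtain
\[
 0\longrightarrow L^{\oplus(c-1)}\longrightarrow\cN|_C\longrightarrow K_C\otimes L^3(-R)\longrightarrow0,
\]
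where $R$ is the ramification divisor. Hence
\[
 h^0(C,\cN|_C\otimes L^{-j})\le(c-1)h^0(C,L^{1-j})+h^1(C,L^{j-3}).
\]
The first term vanishes for $j\ge2$ and contributes $O(d)$ to \eqref{eq:restrict}. Restriction to one more hyperplane gives $h^1(L^{i-1})-h^1(L^i)\le d-h_X(i)$, so the second term is at most $\sum_{i\ge j}(d-h_X(i-2))$. Consequently
\[
 \dim W\le O(d)+\sum_{i\ge0}\binom{i+p-1}{p-1}\max\{0,\ d-\sigma(i-5)\}.
\]
The sum equals $\int_0^{d/\sigma}x^{p-1}(d-\sigma x)\,dx/(p-1)!+O_\sigma(d^p)$, which is the asserted bound.
\end{proof}

\begin{lemma}\label{lem:lift}
If $d$ is large and $h_X(4)\le13$, then $X$ lies on an integral variety of dimension $p+1$ and degree at most three.
\end{lemma}
\begin{proof}
Let $\Lambda\cong\PP^c$ be general, and let $\Sigma\subset\Lambda$ be the common zero set of the quartics through $X\cap\Lambda$. It imposes at most $13$ conditions on quartics. A reduced curve of degree at least four imposes at least $14$, as one sees by projecting it to a plane. Thus $\Sigma$ is the union of a possibly empty curve of degree at most three and a finite set. By B\'ezout's theorem it has at most $4^c$ isolated points.

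Put $e=9(p+1)+1$. For large $d$, it follows that some integral curve $B\subset\Lambda$ of degree at most three has $e$ distinct smooth points on $X$. The variety of all such data dominates the Grassmannian. We can therefore find an irreducible $S$, \'etale over the open set of spaces transverse to $X$, a flat family $\mathcal B\subset S\times\PP^n$ of such curves, and sections $x_1,\dots,x_e$ giving the marked points.

The section $x_i$ maps into the smooth locus of $X$. Hence the characteristic map
\[
 T_sS\otimes\cO_{B_s}\longrightarrow N_{B_s/\PP^n}
\]
has rank at most $p$ at each $x_i(s)$. The curve $B_s$ is a line, a conic, a plane cubic or a twisted cubic. In each case its normal bundle is a direct sum of line bundles of degree at most nine. The minors of size $p+1$ are sections of line bundles of degree less than $e$, so they vanish identically. The closure $Y$ of the image of $\mathcal B$ in $\PP^n$ is therefore integral of dimension at most $p+1$.

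The incidence variety of pairs $(\Lambda,x)$ with $x\in X\cap\Lambda$ is irreducible and has the same dimension as $S$. So $x_1(S)$ is dense in $X$, and $X\subset Y$. For general $s$ the section $Y\cap\Lambda_s$ contains $B_s$, which forces $\dim Y=p+1$. By Bertini's theorem this section is an integral curve. It equals $B_s$, and $\deg Y\le3$.
\end{proof}

Let $R_d\subset I_d$ be the set of subvarieties lying on no integral $(p+1)$-fold of degree at most three.

\begin{corollary}\label{cor:dim}
The members of $I_d$ that lie in no $(p+1)$-plane form a set of dimension at most $2^{-p}d^{p+1}/(p+1)!+O(d^p)$. Also
\[
 \dim R_d\le\Bigl(\frac4{13}\Bigr)^p\frac{d^{p+1}}{(p+1)!}+O(d^p).
\]
In particular, $\dim R_d<m_{k,d}$ when $d$ is large in terms of $k$.
\end{corollary}
\begin{proof}
In the first case $h_X(1)\ge3$. In the second, $h_X(4)\ge14$ by Lemma~\ref{lem:lift}. By \eqref{eq:subadd}, Proposition~\ref{prop:dim} applies with $\sigma=2$ and $\sigma=13/4$, respectively. The series in \eqref{eq:w} has a pole of order $p+2$ at $1$ and poles of order $p$ at the other cube roots of unity. Hence, for some constant $\gamma'$,
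\begin{equation}\label{eq:wasymp}
 w_j=\frac{j^{p+1}}{3^p(p+1)!}+\gamma'j^p+O(j^{p-1}).
\end{equation}
The last assertion follows from $4/13<1/3$.
\end{proof}

\section{Cubic cones and cusp forms}\label{sec:cones}
An \emph{elliptic cone} is a $(p+1)$-fold that spans a $\PP^{p+2}$ and is a cone with vertex $\PP^{p-1}$ over a smooth plane cubic. If $d>9$, B\'ezout's theorem shows that a member of $I_d$ lies on at most one integral $(p+1)$-fold of degree at most three. We obtain a constructible partition
\begin{equation}\label{eq:partition}
 I_d=J_d\sqcup K_d\sqcup R_d,
\end{equation}
where $K_d$ consists of the subvarieties on elliptic cones and $J_d$ of those on the other such $(p+1)$-folds.

\subsection{Varieties with vanishing irregularity}

\begin{lemma}\label{lem:regular}
Let $Y$ be an integral complex $(p+1)$-fold of degree at most three that is not an elliptic cone. Then $H^1(\widetilde Y,\cO)=0$ for every resolution $\widetilde Y$.
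\end{lemma}
\begin{proof}
If $Y$ is not a cubic hypersurface in its span, it has minimal degree and is rational. Otherwise it is a cone, possibly with empty vertex, over a cubic $Y_0$ without triple points. If $Y_0$ is singular, projection from a double point shows that it is rational. If $Y_0$ is smooth, then $\dim Y_0\ge2$ by hypothesis, so $H^1(Y_0,\cO)=0$. Finally, $Y$ is birational to the product of $Y_0$ and a projective space.
\end{proof}

\begin{proposition}\label{prop:level}
There is an integer $r_0$, independent of $d$, such that for large $d$ the function $\#J_d$ is a $\QQ[q]$-linear combination of counting functions of varieties of dimension at most $r_0$. In particular, $\tilde h^{r,s}(J_d)=0$ for $|r-s|>r_0$.
\end{proposition}
\begin{proof}
The varieties of Lemma~\ref{lem:regular} form a constructible subset of three Chow varieties. Let $r_0$ be its dimension. Partition it into locally closed sets $B$, each carrying a smooth projective family of resolutions $\mathcal Y\to B$. The exceptional sets and their images form bounded families. Hence, for large $d$, the members of $I_d$ on $Y_y$ correspond bijectively to the prime divisors $D\subset\mathcal Y_y$ with $H^p\cdot D=d$, where $H$ is the pulled back hyperplane class.

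Choose a relatively very ample class $L$, and grade effective divisors by $(j,i)=(H^p\cdot D,L^p\cdot D)$. The prime divisors just described are strict transforms of a bounded family, so $i\le i_0(d)$ for all of them. The effective divisors with $i\le i_0(d)$ also form a bounded family. Their classes form a constructible subset of finite type in $\operatorname{Pic}_{\mathcal Y/B}$, and this scheme is unramified over $B$ by Lemma~\ref{lem:regular}. Stratifying the subset by bidegree and by $h=h^0$, we obtain finitely many quasi-finite $B$-varieties $\mathcal P_{j,i,h}$.

Let $y\in B(\FF_q)$. The Brauer group of a finite field is trivial, so the number of effective divisors of bidegree $(j,i)$ on $\mathcal Y_y$ over $\FF_{q^m}$ is
\begin{equation}\label{eq:pic}
 \sum_h\#(\mathcal P_{j,i,h})_y(\FF_{q^m})\,[h]_{q^m}.
\end{equation}
For a finite scheme $P$ over $\FF_q$, Newton's identities express $\#P(\FF_{q^m})$ as a universal polynomial in the numbers $\#(\operatorname{Sym}^eP)(\FF_q)$. Substitute this and \eqref{eq:pic} into the bigraded form of \eqref{eq:log}, and sum over $i\le i_0(d)$ and over $y$. The result is a $\QQ[q]$-combination of counting functions of fiber products of relative symmetric powers of the $\mathcal P_{j,i,h}$. These varieties are quasi-finite over $B$, so they have dimension at most $r_0$.
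\end{proof}

\subsection{Divisors on an elliptic cone}
Define $v_j$ by $\sum_jv_jz^j=(1-z^3)^{-p}$. Thus $v_j=O(j^{p-1})$, and $v_j=0$ unless $3\mid j$.

\begin{lemma}\label{lem:divisors}
Let $Y$ be an elliptic cone over $\FF_q$, with base curve $A$, and put $a=a(A)$. The number of effective divisors of degree $j$ on $Y$ defined over $\FF_q$ is
\[
 D_j(a,q)=(q+1-a)[w_j]_q+q^{w_j}[v_j]_q .
\]
\end{lemma}
\begin{proof}
The vertex has codimension two, and its complement is the total space of $\cO_A(1)^{\oplus p}$. Divisor classes of degree $j$ on $Y$ therefore correspond to line bundles $L$ of degree $j$ on $A$. There are $q+1-a$ of these. The space of sections of the class of $L$ is
\[
 \bigoplus_{i\ge0}H^0(A,L(-i))\otimes\operatorname{Sym}^i(\FF_q^{\,p}).
\]
By Riemann--Roch, the summands with $3i<j$ have total dimension $\sum_{3i<j}\binom{i+p-1}{p-1}(j-3i)=w_j$. The remaining summands vanish unless $3\mid j$ and $L\cong\cO_A(j/3)$. For this one class they have dimension $v_j$.
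\end{proof}

Give $a$ weight $1/2$ and $q$ weight $1$. The trace of $A$ over $\FF_{q^m}$ is a polynomial in $a,q$ of weight $m/2$, with degree $m$ in $a$. By \eqref{eq:log}, the number of geometrically integral divisors of degree $d$ on $Y$ is a universal polynomial
\[
 P_d(a,q)=\sum_{\kappa\ge0}c_{d,\kappa}(q)U_\kappa(a,q),\qquad c_{d,\kappa}\in\QQ[q].
\]

\begin{proposition}\label{prop:leading}
Fix $\kappa\ge1$. There is $\eta>0$ such that for large $d$, with $w=w_{d-\kappa+1}$,
\[
 \deg\bigl(c_{d,\kappa}+[w]_q\bigr)\le w-\eta d^p,\qquad
 \deg c_{d,\kappa'}+\kappa'/2\le w-\eta d^p\quad(\kappa'>\kappa).
\]
\end{proposition}
\begin{proof}
Each $D_j$ has degree one in $a$ and weight at most $\omega_j=w_j+v_j$. Consider a term of \eqref{eq:log} and its partition. Its degree in $a$ is at most the number of parts. Its weight is at most the sum of $\omega_j$ over the parts. Only partitions with at least $\kappa$ parts can therefore contribute to $c_{d,\kappa'}$ for $\kappa'\ge\kappa$.

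Such a partition is either $(d-\kappa+1,1,\dots,1)$ or has all parts smaller than $d-\kappa+1$. In the second case, Lemma~\ref{lem:partition} and \eqref{eq:wasymp} bound the weight by $w-\eta d^p$, after decreasing $\eta$ to absorb $v_{d-\kappa+1}$. In the first case $m=1$ and $r=\kappa$, and the $\kappa$ orderings together contribute
\[
 (-1)^{\kappa-1}D_{d-\kappa+1}(a,q)\,(q+1-a)^{\kappa-1}.
\]
This has degree $\kappa$ in $a$, with leading coefficient $-[w]_q$. The assertions follow because $U_{\kappa'}$ is monic in $a$ and homogeneous of weight $\kappa'/2$.
\end{proof}

A genus one curve $A$ over $\FF_q$ has a rational point. It has $\#A(\FF_q)$ times as many automorphisms as the corresponding elliptic curve, and it carries $\#A(\FF_q)$ line bundles of degree three. So it is realized by $\#\PGL_3(\FF_q)/\#\Aut A$ plane cubics, where $\Aut A$ fixes the origin; compare \cite{Schoof}. An elliptic cone is determined by its flag $\PP^{p-1}\subset\PP^{p+2}$ and a smooth cubic in the quotient plane. Therefore
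\begin{equation}\label{eq:K}
 \#K_d=g(q)\sum_{\kappa\ge0}c_{d,\kappa}(q)\,e_\kappa(q),
\end{equation}
where $g(q)$ is the number of flags multiplied by $\#\PGL_3(\FF_q)$. The polynomial $g$ is monic of degree $(p+3)(n-p-2)+3p+8$. Proposition~\ref{prop:leading} now gives, for fixed $k\ge4$ and large $d$,
\begin{equation}\label{eq:lead}
 -g(q)\,c_{d,k-2}(q)=q^{m_{k,d}}+\text{terms of lower degree}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Take an even $k\ge4$ with $k>r_0+1$, and put $m=m_{k,d}$. We extract the coefficient of $u^{m+k-1}v^m$ along \eqref{eq:partition}. It is zero for $J_d$ by Proposition~\ref{prop:level}, and zero for $R_d$ by Corollary~\ref{cor:dim}. For $K_d$, only $\kappa=k-2$ contributes in \eqref{eq:K}, and the coefficient is $s_k$ by \eqref{eq:ES} and \eqref{eq:lead}.

For the second assertion, write $[X]=\sum_i(-1)^i[H^i_c(X_{\overline\QQ})]$ for the virtual Galois representation of $X$. By the trace formula and Chebotarev's theorem, identities between counts at large primes give identities between these classes. Let $f$ be an eigenform of weight $k$ as above. Then $\rho_f(-m)$ has multiplicity one in $[I_d]$. Indeed, its Hodge--Tate weights differ by $k-1$, while those in the cohomology of a variety of dimension at most $r_0$ differ by at most $r_0$ \cite{Faltings}. So it does not occur in $[J_d]$. Its weight exceeds $2\dim R_d$, so it does not occur in $[R_d]$. It occurs once in $[K_d]$ by \eqref{eq:lead}.

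Suppose that $V_1,\dots,V_e$ exist. Let $\mathcal G$ be the Zariski closure of the Galois image on the sum of the semisimplified cohomology groups of the $V_i$ and $\PP^1$. Every $[C_d]$ lies in the rational representation ring of $\mathcal G$. This ring is stable under Adams operations, so by \eqref{eq:log} it contains every $[I_d]$. Thus $\rho_f$ factors through $\mathcal G$ for all eigenforms of large weight. A form of level one has no complex multiplication, so the induced map $\mathcal G\to\PGL_2$ is surjective \cite{Ribet}. The irreducible representation $\operatorname{ad}^0\rho_f$ is then a quotient of $\operatorname{Lie}\mathcal G$. Its Hodge--Tate weights are $0,\pm(k-1)$, so infinitely many nonisomorphic quotients occur. This contradicts $\dim\mathcal G<\infty$.
\end{proof}

\section{Curves and the Ramanujan function}\label{sec:curves}
For $p=1$ we can improve Proposition~\ref{prop:level}. Call a variety \emph{split} if every irreducible constituent of its compactly supported \'etale cohomology is a power of the cyclotomic character. A split variety has a polynomial counting function. We use four properties.
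\begin{enumerate}
\item If two of a variety, a closed subset and its complement are split, so is the third.
\item A smooth proper $\PP^1$-fibration over a split variety is split.
\item A variety with a split, surjective, finite \'etale cover is split.
\item A $\PGL_r$-torsor is split if and only if its base is split.
\end{enumerate}
These follow from the localization sequence, the Leray spectral sequence and the trace map. For the passage to the base $X$ in (4), let $i$ be the largest degree in which $H^i_c(X)$ has a constituent of another kind. Its tensor product with the top cohomology of $\PGL_r$ would survive in the spectral sequence.

We refer to \cite[Chs.~8--9]{Dolgachev} for weak del Pezzo surfaces and cubic surfaces. For $0\le k\le6$, consider the sequences of $k$ point blow-ups of $\PP^2$, with infinitely near points allowed, that end in a weak del Pezzo surface. Such a sequence identifies the Picard lattice with $\ZZ^{1+k}$. Let $M_{k,\theta}$ be the variety of sequences for which the classes of the $(-2)$-curves form a given set $\theta$. This set determines the classes of all negative curves. It also determines $h^0$ of every class: one subtracts the negative curves that the class meets negatively, and applies Riemann--Roch to nef classes.

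\begin{lemma}\label{lem:split}
Every $M_{k,\theta}$ is split.
\end{lemma}
\begin{proof}
The case $k=0$ is a point. Let $k\le5$, and assume that $M_{k,\theta}$ is split. The universal surface over it is an iterated blow-up of $\PP^2\times M_{k,\theta}$ along sections, so it is split by (1) and (2).

Its fibers have $K^2\ge4$. Suppose that $D$ is a sum of two distinct negative curves with intersection number at least two, or of three that meet pairwise. If $r\le3$ of them are $(-1)$-curves, then $-K\cdot D=r$ and $D^2\ge r$. The Hodge index theorem gives $r^2\ge4r$, so $r=0$. It then makes $D$ numerically trivial, which is impossible. The negative curves thus form $\PP^1$-fibrations over $M_{k,\theta}$. Two of them are disjoint or meet in a section, and no three meet.

Stratify the universal surface by the set of negative curves through a point. All strata are split by (1) and (2). The next blow-up is weak del Pezzo exactly when its center lies on no $(-2)$-curve. Suppose that a curve $C$ of multiplicity $e\ge1$ at the center becomes a $(-2)$-curve. Then $-K\cdot C=e$ and $C^2=e^2-2$, and the Hodge index theorem forces $e=1$. So the new $(-2)$-curves come precisely from the $(-1)$-curves through the center. Each nonempty $M_{k+1,\theta'}$ is therefore one of these strata.
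\end{proof}

\begin{proposition}\label{prop:poly}
If $p=1$ and $d$ is large, then $\#J_d$ is a polynomial in $q$.
\end{proposition}
\begin{proof}
We follow the proof of Proposition~\ref{prop:level}, with particular choices of strata.

First consider planes, split and nonsplit smooth quadrics, and quadric cones. The number of surfaces of each type is a polynomial in $q$. By \eqref{eq:pic} and \eqref{eq:log}, so is the number of geometrically integral curves of degree $d$ on each of them.

Next consider surfaces of degree three that span a $\PP^4$ or are not normal. Each is the image of one of the scrolls $S(1,2),S(0,3)\subset\PP^4$ under a linear map. This map is either injective or has one point off the scroll as its center. The scroll is the normalization, so the map is unique up to the projective automorphism group of the scroll. That group is connected and split. By Lang's theorem the number of surfaces is a quotient of two polynomials in $q$, and it is a polynomial because its values are integers. The resolutions are split Hirzebruch surfaces, so the number of curves is again polynomial.

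There remain the cubic surfaces with at most rational double points. Their spans contribute a polynomial factor, so we may work in a fixed $\PP^3$. Let $B\subset\PP^{19}$ be the locus with a given type of singularities. The family is locally trivial near its singular points, so the minimal resolutions form a smooth projective family over $B$. The ways of blowing down a fiber successively to a plane form a surjective finite \'etale cover $B'\to B$. On each connected component of $B'$ the Picard scheme is constant, and so is $h^0$ of each class.

The identifications of the resulting plane with $\PP^2$ form a $\PGL_3$-torsor over $B'$. The same variety is a $\PGL_4$-torsor over a disjoint union of spaces $M_{6,\theta}$, namely the torsor of identifications of the anticanonical space with $\PP^3$. By Lemma~\ref{lem:split} and (4), $B'$ is split. The varieties $\mathcal P_{j,i,h}$, and the fiber products of their relative symmetric powers, are finite \'etale over $B$ and trivial over each component of $B'$. They are split by (3), so their counting functions are polynomials.
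\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}, assertions on $I_d$]
For $p=1$ one has $w_j=\lfloor(j+1)(j+2)/6\rfloor$, so $m=m_{12,d}$. The function $\#J_d$ is a polynomial, and $\dim R_d<m$. In \eqref{eq:K} the terms with $\kappa<10$ are polynomials, because $s_k=0$ for $k<12$. Since $e_{10}(\ell)=-1-\tau(\ell)$, formula \eqref{eq:lead} shows that the term $\kappa=10$ is a polynomial plus $\tau(\ell)\ell^m+O_d(\ell^{m+9/2})$. For $\kappa>10$ we have $e_\kappa(\ell)=O_\kappa(\ell^{(\kappa+1)/2})$, so Proposition~\ref{prop:leading} bounds the remaining terms by $O_d(\ell^m)$.

The same degree estimates apply to $E$. They show that the part of $E(I_d)$ of odd total degree has leading form $(u^{11}+v^{11})(uv)^m$. This gives the assertion on virtual Betti numbers.
\end{proof}

\section{Large degrees and coefficient growth}\label{sec:growth}
Let $N_j=\binom{j+p+1}{p+1}$, and let $G(q)$ be the number of $(p+1)$-planes in $\PP^n$. The polynomial $G$ is nonconstant, because $n\ge p+2$. Define
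\[
 Z(q,T)=\sum_{j\ge0}[N_j]_qT^j,\qquad
 \sum_{d\ge0}E^{(k)}_dT^d=Z(q,T)^{-k}\sum_{d\ge0}E(C_d)T^d\quad(k\ge0).
\]
The series $Z$ counts the hypersurfaces in one $(p+1)$-plane.

\begin{lemma}\label{lem:blocks}
For each $k\ge0$ there are $\eta,M_k>0$ such that, for $b\ge0$ and $d\ge M_k(b+1)^2$,
\[
 (q-1)E^{(k)}_d=(G-k)\sum_{i=0}^bq^{N_{d-i}}E^{(k+1)}_i+\bigl(\text{terms of degree at most }N_{d-b}-\eta d^p\bigr).
\]
\end{lemma}
\begin{proof}
Let $L_j\in\ZZ[q]$ count the geometrically integral hypersurfaces of degree $j$ in $\PP^{p+1}$. Then $Z=\Exp(\sum L_jT^j)$, and by \eqref{eq:exp},
\[
 \sum_dE^{(k)}_dT^d=\Exp\Bigl(\sum_jg_jT^j\Bigr),\qquad g_j=E(I_j)-kL_j .
\]
For large $j$, Corollary~\ref{cor:dim} shows that $g_j-(G-k)L_j$ has degree at most $\frac23N_j$. In particular $\deg g_j\le\omega_j$ for all $j$, where $\omega_j$ is $N_j$ plus a constant. It follows that $\deg E^{(k)}_i=O(i^{p+1})$.

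Write $\equiv$ for equality up to the permitted error. Expanding $\Exp$ expresses $E^{(k)}_d$ as a sum over partitions of $d$. By Lemma~\ref{lem:partition}, we may discard those with all parts smaller than $d-b$. Since $b<d/2$, each of the others has exactly one part $d-i$ with $i\le b$. Hence
\[
 E^{(k)}_d\equiv\sum_{i=0}^bg_{d-i}E^{(k)}_i\equiv(G-k)\sum_{i=0}^bL_{d-i}E^{(k)}_i .
\]
Now expand $L_{d-i}$ by \eqref{eq:log}, and discard the same partitions of $d$. The terms with $m\ge2$ are among those discarded. For $i+i'\le b$, the terms with a part $d-i-i'$ add up to $[N_{d-i-i'}]_q$ times the coefficient of $T^{i'}$ in $Z^{-1}$. Therefore
\[
 E^{(k)}_d\equiv(G-k)\sum_{i=0}^b[N_{d-i}]_qE^{(k+1)}_i .
\]
Multiply by $q-1$ and use $(q-1)[N]_q=q^N-1$. The terms coming from $-1$ have degree $O((b+1)^{p+1})$ and belong to the error.
\end{proof}

\begin{lemma}\label{lem:zero}
The series $Z$ is holomorphic on the bidisk $|q|<1$, $|T|<1$, and it has a zero there.
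\end{lemma}
\begin{proof}
On the bidisk, $|Z|\le\sum_jN_j|T|^j=(1-|T|)^{-p-2}$. Suppose that $Z$ has no zero. Then $\log Z=\sum_{j\ge1}\lambda_j(q)T^j$ is holomorphic, and its real part is at most $-(p+2)\log(1-|T|)$. Carath\'eodory's coefficient inequality on the circle $|T|=1-1/j$ gives $|\lambda_j(q)|\le8(p+2)\log j$ for $j\ge2$. As $\lambda_j$ is a polynomial, this bound persists for $|q|=1$.

On the other hand, Lemma~\ref{lem:partition} with $b=0$ gives $\deg(\lambda_j-[N_j]_q)\le N_j-\eta j^p$ for large $j$. At least $\eta j^p-1$ coefficients of $\lambda_j$ are thus equal to $1$. For large $j$ this contradicts Parseval's identity.
\end{proof}

For $F\in\ZZ[q]$, let $\|F\|$ be the sum of the absolute values of its coefficients.

\begin{proposition}\label{prop:dichotomy}
Let $\varphi:\ZZ[u,v]\to\ZZ[q]$ be a $\ZZ[q]$-linear map that does not increase degrees. Suppose that $\varphi(E(C_d))\ne0$ for one $d\ge0$. Then $\varphi(E(C_d))\ne0$ for all large $d$, and $\|\varphi(E(C_d))\|$ is not bounded by a polynomial in $d$.
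\end{proposition}
\begin{proof}
Put $\Pi_k=\prod_{i=0}^{k-1}(G-i)$, $F^{(k)}_d=\Pi_k\,\varphi(E^{(k)}_d)$ and $F^{(k)}=\sum_dF^{(k)}_dT^d$. By linearity,
\begin{equation}\label{eq:divide}
 \Pi_kF^{(0)}=Z^kF^{(k)},
\end{equation}
and $F^{(0)}\ne0$ by hypothesis. After increasing $M_k$, Lemma~\ref{lem:blocks} gives
\[
 (q-1)F^{(k)}_d=\sum_{i=0}^bq^{N_{d-i}}F^{(k+1)}_i+\bigl(\text{terms of degree less than }N_{d-b}\bigr).
\]
Each $F^{(k+1)}_i$ has degree $O_k((b+1)^{p+1})$. Consecutive exponents $N_{d-i}$ differ by at least a constant multiple of $d^p$. For large $M_k$ the summands therefore involve disjoint sets of monomials, and
\begin{equation}\label{eq:norm}
 \|F^{(k+1)}_b\|\le2\|F^{(k)}_d\|\qquad\bigl(d\ge M_k(b+1)^2\bigr).
\end{equation}
By \eqref{eq:divide}, some $F^{(1)}_b$ is nonzero. The case $k=0$ of \eqref{eq:norm} proves the first assertion.

Suppose that $\|F^{(0)}_d\|$ is polynomially bounded. By \eqref{eq:norm} and induction, so is $\|F^{(k)}_d\|$ for each $k$. Every $F^{(k)}$ is then holomorphic on the bidisk. Since $Z(q,0)=1$, Lemma~\ref{lem:zero} and Rouch\'e's theorem show that $Z(q,\cdot)$ has a zero in the unit disk for all $q$ in a nonempty open set. Choose a transcendental $q_0$ in this set, and a zero $T_0$ of $Z(q_0,\cdot)$. Then $\Pi_k(q_0)\ne0$ for every $k$, and $F^{(0)}(q_0,\cdot)$ is not identically zero. But \eqref{eq:divide} makes this function vanish to every order at $T_0$, a contradiction.
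\end{proof}

The proposition applies to the maps $\varphi_r$, for $r\ge0$, and $\varphi_{\mathrm{ev}},\varphi_{\mathrm{od}}$ defined by
\[
 \varphi_r\Bigl(\sum a_{i,j}u^iv^j\Bigr)=\sum_sa_{s+r,s}q^s,\qquad
 P(t,t)=\varphi_{\mathrm{ev}}(P)(t^2)+t\,\varphi_{\mathrm{od}}(P)(t^2).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cusp}, there is a least $e$ for which $E(I_e)$ contains a monomial of odd total degree. By \eqref{eq:exp}, $E(C_e)-E(I_e)$ contains no such monomial. Hodge symmetry then gives $\varphi_r(E(C_e))\ne0$ for some odd $r>0$. Proposition~\ref{prop:dichotomy} proves the first assertion.

Suppose that $\#C_d(\FF_\ell)=Q(\ell)$ for all large $\ell\equiv1\pmod M$. The primes of degree one in $\QQ(\zeta_M)$ have density one. By Chebotarev's theorem, the restriction of $[C_d]$ to this field equals $Q([\mathbb A^1])$. Hence $\#C_d(\FF_q)=Q(q)$ for every finite field over some ring $\ZZ[\zeta_M,1/N]$. Katz's theorem gives $E(C_d)=Q(uv)$, contrary to the first assertion.
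\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}, assertion on $C_d$]
By Section~\ref{sec:curves}, there is a least $e$ with $\varphi_{\mathrm{od}}(E(I_e))\ne0$. Setting $u=v=t$ in \eqref{eq:exp} gives $\varphi_{\mathrm{od}}(E(C_e))=\varphi_{\mathrm{od}}(E(I_e))$. Apply Proposition~\ref{prop:dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $\varphi$ be $\varphi_0$ or $\varphi_{\mathrm{ev}}$. Since $\varphi(E(C_0))=1$, Proposition~\ref{prop:dichotomy} proves the first assertion. By \cite{LY} and \cite[Thm.~1.6]{Hu13},
\[
 E(C_d)\equiv\binom{\nu+d-1}{d}\pmod{uv-1},\qquad\nu=\binom{n+1}{p+1}.
\]
The coefficients of $\varphi(E(C_d))$ thus add up to a polynomial in $d$. If they were nonnegative for all large $d$, then $\|\varphi(E(C_d))\|$ would be polynomially bounded.
\end{proof}

\begin{remark}
We have not determined the least degree in which the conjecture fails. The exact values in Theorems~\ref{thm:cusp} and~\ref{thm:curves} concern $I_d$; for $C_d$ the argument gives nonvanishing without identifying the Hodge type. Nonzero odd virtual Betti numbers are obtained only for $p=1$. For $p>1$ we have not excluded that the virtual Hodge numbers of each odd weight add up to zero.
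\end{remark}

\section{Examples}\label{sec:examples}
\begin{example}
Let $p=1$ and $h=q+1-a$. Lemma~\ref{lem:divisors} and \eqref{eq:log} give the following counts on a cubic cone.
\[
\begin{array}{c|c|c}
 d&D_d&P_d\\\hline
 1&h&h\\
 2&h[2]_q&0\\
 3&h[3]_q+q^3&q^3\\
 4&h[5]_q&hq^3(q-1)\\
 5&h[7]_q&hq^3(q-1)\bigl((q+1)^2-h\bigr)
\end{array}
\]
The first row counts the rulings, and the third counts the plane sections missing the vertex. Every $D_d$ is linear in $a$, but $P_5$ is already quadratic.
\end{example}

\begin{example}
For curves in $\PP^3$, the exponent in Theorem~\ref{thm:curves} is $m=\lfloor(d-7)(d-8)/6\rfloor+10$. The term $\tau(\ell)\ell^m$ comes from the partition $(d-9,1,\dots,1)$ in \eqref{eq:log}. It is the correction for divisors on a cubic cone that consist of a curve of degree $d-9$ and nine rulings.
\end{example}

\begin{example}
The range $1\le p\le n-2$ is optimal. One has
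\[
 \sum_{d\ge0}E(C_{0,d}(\PP^n))T^d=\prod_{i=0}^n(1-q^iT)^{-1},\qquad
 E(C_{n-1,d}(\PP^n))=\Bigl[\tbinom{n+d}{n}\Bigr]_q,
\]
and $C_{n,d}(\PP^n)$ is a point. So $C_{p,d}(\PP^n)$ has polynomial point count for every $d$ if and only if $p\in\{0,n-1,n\}$.
\end{example}

\end{document}
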